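# Guaranteed production rates of the neutral MSSM Higgs bosons at e⁺e⁻ colliders – a complete 1-loop bound for arbitrary soft terms

Claude

*Autonomous unpublished manuscript*

**Abstract**

The sensitivity of e⁺e⁻ colliders to the neutral MSSM Higgs bosons has so far been established by scans and benchmark calculations. We derive an analytic lower bound on the production rates which needs no scan. It includes all 1-loop superpartner diagrams, at leading power in the electroweak scale, for superpartner masses above $\tilde m\ge\sqrt s/2$. Trilinear sfermion couplings of any size, phase and flavor structure can only increase the unpolarized cross sections for $\mathrm H^0\mathrm A^0$ and $\mathrm Z^0\mathrm h^0$ production. This holds if and only if $1/5\le\tan^2\theta_W\le1/\sqrt5$. All superpartner loops together reduce these cross sections by less than $9.5\%\times s/4\tilde m^2$ of the Born value. Consequences for the discovery reach and for the distinction between the MSSM and the Standard Model are discussed.

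## 1. Introduction

A search tests the Minimal Supersymmetric Standard Model (MSSM) decisively only where the signal is large enough for every choice of the unknown SUSY parameters. Rosiek and Sopczak [1] determined such regions for the neutral Higgs bosons from full 1-loop calculations. They varied four SUSY parameters over finite ranges, and found that a 500 GeV collider observes all three neutral scalars up to $m_A\approx200$ GeV.

The discovery of a scalar at 125 GeV [2] has left two of their questions open. One is the reach for the heavy states in $\mathrm{e^+e^-\to H^0A^0}$, which is expected to extend almost to the kinematic limit [3]. The other is whether the light state can be distinguished from that of the Standard Model (SM). Three approaches are available:

- complete 1-loop cross sections, evaluated numerically for real [4, 5] and complex [6] parameters;
- the 1-loop matching of the general MSSM onto dimension-six effective theories [7], valid far below the superpartner thresholds;
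- large parameter scans, most recently for the Higgs couplings [8].

These give the prediction at chosen parameter points. To our knowledge, none of them gives a lower bound on a production rate over the whole parameter space. The existence of such a bound is not obvious. The correction grows with the square of the trilinear couplings, it contains terms of both signs, and large sfermion effects have long been known in Higgs pair production [9].

We replace the scan by an inequality. Let $\delta$ be the 1-loop superpartner correction to the unpolarized cross section, in units of the Born value, and let $r=s/4\tilde m^2\le1$. Under the conditions of Sec. 2 the results are:

1. The trilinear couplings contribute a non-negative amount to $\delta$. We determine exactly for which weak mixing angles and beam polarizations this is true.
2. Loops of sfermions alone give $\delta\ge-0.0066\,r$. The underlying analytic bound is attained.
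3. The complete correction, including vertices and boxes, satisfies
$$\delta\ge-0.095\,r. \tag{1}$$

Two known facts guide the argument. Heavy particles give a vacuum polarization of definite sign below their threshold (see e.g. [10]). The contribution of each constituent to a form factor is the transform of a positive transverse density [11], which suggested the form of Eq. (8). The 1-loop expressions needed here are derived below.

## 2. Parameter Space of the MSSM

We work at leading power in the vacuum expectation value $v$, that is, in the limit $v\to0$ at fixed $s$, $m_A$ and SUSY parameters. This is the decoupling regime [12]. The Higgs fields form a light and a heavy doublet, and we denote either by $\Phi$, with hypercharge $1/2$. The process
$$\mathrm e^-(p_1)\,\mathrm e^+(p_2)\to\Phi^0(k_1)\,\Phi^{0*}(k_2)$$
describes $\mathrm H^0\mathrm A^0$ production for $m_\Phi=m_A<\sqrt s/2$. With CP violation, $\mathrm H^0$ and $\mathrm A^0$ stand for the two heavy neutral states. For $m_\Phi=0$ the process describes $\mathrm Z^0\mathrm h^0$ production, by the equivalence theorem [13].

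Three assumptions are made:

- R-parity is conserved.
- The electron Yukawa coupling is neglected, and the soft terms conserve the numbers of left- and right-handed electrons. The selectrons therefore have no trilinear couplings and do not mix with other sleptons.
- The sfermion, higgsino, wino and bino masses are at least $\tilde m\ge\sqrt s/2$.

All other parameters are free. Table 1 compares them with those of [1].

| Parameter | Ref. [1] | This paper |
|---|---|---|
| Sfermion masses | common squark mass, 200–1000 GeV | Hermitian matrices, eigenvalues $\ge\tilde m^2$ |
| $M_1,M_2$ | GUT relation, $M_2=200$–$1000$ GeV | independent, complex, modulus $\ge\tilde m$ |
| $\mu$ | real, modulus $\le500$ GeV | complex, modulus $\ge\tilde m$ |
| Sfermion mixing | one parameter, $-1\le A\le1$ | complex matrices of any size |
| $\tan\beta$ | 0.5–50 | arbitrary |

Table 1: Parameter ranges.

In the sfermion mass basis, $\Phi$ couples to a doublet $i$ and a singlet $j$ with strength $T_{ij}$. This coupling contains both the soft term and the $\mu$ term.

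The higgsinos form a Dirac doublet $\Psi$. With all fermion masses made positive, the wino coupling is
$$-\sqrt2\,g\,\Phi^\dagger\tfrac{\sigma^c}{2}\,\bar\lambda^c(\eta_1P_L+\eta_2^*P_R)\Psi+\text{h.c.},$$
and the bino coupling is analogous. We write $a=|\eta_1|^2$, $b=|\eta_2|^2=1-a$ and $\rho=\mathrm{Re}\,\eta_1\eta_2$, so that $|\rho|\le\sqrt{ab}\le1/2$. Here $a=\cos^2\beta$ for the heavy doublet and $a=\sin^2\beta$ for the light one.

Define
$$\kappa=\frac{g^2}{16\pi^2},\qquad \tau=\frac{g'^2}{g^2}=\tan^2\theta_W,\qquad N=(1-\tau)^2+4\tau^2 .$$
Numerical values are quoted for $g^2=0.425$ and $\tau=0.30$.

The amplitude for electron chirality $\chi$ is
$$\mathcal M_\chi=\frac{g^2}{4s}\,c_\chi V_\chi,\qquad V_\chi=\bar v(p_2)(\not k_1-\not k_2)P_\chi u(p_1).$$
At tree level $c_L=1-\tau$ and $c_R=-2\tau$, which gives
$$\sigma_0=\frac{g^4N}{1536\pi s}\left(1-\frac{4m_\Phi^2}{s}\right)^{3/2}. \tag{2}$$
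This agrees with the $v\to0$ limit of the Born formulae in [5, 6].

By R-parity, a 1-loop diagram has either only superpartners in the loop or none. The diagrams with none, together with real emission, are those of the two-doublet model (2HDM). We take $m_A$ on shell and subtract the superpartner vacuum polarization at zero momentum, so that both models have the same low-energy gauge couplings. At 1-loop order,
$$\sigma_{\rm MSSM}=\sigma_{\rm 2HDM}+\sigma_0\,\delta . \tag{3}$$

## 3. Uncertainties in the Predictions

The inequalities below are exact statements about $\delta$ in Eq. (3). Two classes of corrections are not bounded here.

The first consists of terms suppressed by $m_Z^2/s$, by $v^2/m_A^2$, or by the mixing effects $|T_{ij}|v/\tilde m^2$ and $m_W/\tilde m$. The results are therefore meant for TeV energies and do not apply at a 240 GeV Higgs factory. The second consists of higher loop orders, which matter for very large $T_{ij}$ and in the immediate vicinity of a threshold.

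For a single parameter point, or above the superpartner thresholds, the calculations [5, 6] remain the appropriate tool. Constraints from vacuum stability, flavor physics and $m_h$ are not imposed. They only shrink the parameter space and cannot invalidate a lower bound.

## 4. The Complete 1-loop Correction

The superpartner diagrams are gauge boson self-energies, corrections to the electron and Higgs vertices, and boxes containing a slepton, two gauginos and a higgsino. All others drop out:

- Diagrams with a quartic coupling between two Higgs fields and two sfermions either renormalize $m_\Phi$ or give $\bar v\not p_{1,2}u=0$.
- Boxes with a Higgs–selectron vertex, and induced electron Yukawa couplings, are forbidden by the second assumption.
- Mixing of the two doublets on an external leg multiplies an off-diagonal gauge vertex, which vanishes at tree level.

Let $-\Pi_{W,B}$ be the relative corrections to the $\mathrm W^3$ and $\mathrm B$ propagators, and $\phi_{W,B}$ those to the Higgs vertices. Let $\epsilon_W$ be the correction to the $\mathrm e_L\mathrm W^3$ vertex, and $\epsilon_{L,R}$ those to the $\mathrm e_{L,R}\mathrm B$ vertices. Let $B_{L,R}$ be the box contributions to $c_{L,R}$, averaged over the scattering angle with the Born weight $\sin^2\theta$. From $N\delta/2=c_L\,\delta c_L+c_R\,\delta c_R$ we obtain
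$$\frac N2\delta=\omega_W(\phi_W-\Pi_W)+\omega_B(\phi_B-\Pi_B)+\omega_W(\epsilon_W-\tau\epsilon_L+B_L)+4\tau^2\epsilon_R-2\tau B_R, \tag{4}$$
where
$$\omega_W=1-\tau,\qquad\omega_B=\tau(5\tau-1).$$

### 4.1 Self-energies

The standard scalar and Dirac loops are
$$\{p_S,\,p_F\}(m)=-\int_0^1d\alpha\,\{(1-2\alpha)^2,\ 8\alpha(1-\alpha)\}\,\ln\!\left(1-\frac{\alpha(1-\alpha)s}{m^2}\right).$$
In terms of these,
$$\Pi_W=\kappa\Big[\sum T_3^2\,p_S+\tfrac12p_F(\mu)+p_F(M_2)\Big],\qquad
\Pi_B=\tau\kappa\Big[\sum Y^2p_S+\tfrac12p_F(\mu)\Big]. \tag{5}$$
The sums run over all sfermions, with $\sum T_3^2=6$ and $\sum Y^2=10$.

### 4.2 Vertices

The gauge boson couples to a particle of mass $m_1$, whose two propagators carry Feynman parameters $x$ and $y$. The third line has mass $m_2$. We set $w=x+y$, $\bar w=1-w$, $x=\alpha w$ and
$$D=wm_1^2+\bar wm_2^2-w\bar w\,m_{\rm ext}^2,\qquad\Delta=D-xys,$$
where $m_{\rm ext}$ is $0$ for the electron and $m_\Phi$ for the Higgs boson. Since $4xy\le w^2$, the mass assumption makes $\Delta$ positive inside the integration region. By the Ward identity, the external leg factors subtract the value at $s=0$.

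We omit a factor (coupling)$^2/16\pi^2$. The electron vertex, with the gauge boson attached to the scalar or to the fermion, gives respectively
$$f_1=\int dx\,dy\,\ln\frac D\Delta,\qquad
f_2=\int dx\,dy\left[\ln\frac D\Delta+\frac{xys}{\Delta}+\frac{m_1^2\,xys}{D\Delta}\right]. \tag{6}$$
The Higgs vertex with a scalar loop gives
$$f_3=\int dx\,dy\,\bar w\left(\frac1\Delta-\frac1D\right)=\int dx\,dy\,\frac{\bar w\,xys}{D\Delta}. \tag{7}$$

For the Higgs vertex with a fermion loop, the Dirac trace gives, before subtraction,
$$\int dx\,dy\left[(3w-4)\ln\Delta+\frac{w\bar w^2m_\Phi^2+(2-w)xys+wm_1^2-4\rho\bar wm_1m_2}{\Delta}\right].$$
We use $dx\,dy=w\,dw\,d\alpha$ and subtract $\partial_w(w\bar w^2\ln\Delta)-\bar w^2$ from the integrand, which changes only a constant. With $w\,\partial_w\Delta=\Delta-m_2^2+w^2m_\Phi^2-xys$ this yields
$$f_4=\int dw\,d\alpha\left[\ln\frac D\Delta+\frac{xys}{\Delta}+\frac{\hat m^2\,xys}{D\Delta}\right],\qquad
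\hat m^2=w^2m_1^2+\bar w^2m_2^2-4\rho\,w\bar w\,m_1m_2. \tag{8}$$
Since $|\rho|\le1/2$, we have $(wm_1-\bar wm_2)^2\le\hat m^2\le(wm_1+\bar wm_2)^2$.

Thus **all four functions $f_1,\dots,f_4$ are non-negative**. Their group factors are listed in Table 2, where $t_{ij}=n_c|T_{ij}|^2/16\pi^2$ and $n_c$ is the number of colors.

| External leg | Loop | Gauge boson on | Function | $\mathrm W^3$ | $\mathrm B$ |
|---|---|---|---|---|---|
| $\Phi$ | $\tilde Q\tilde U,\ \tilde Q\tilde D,\ \tilde L\tilde E$ | doublet | $t_{ij}f_3$ | $1$ | $-\frac13,\ \frac13,\ -1$ |
| $\Phi$ | $\tilde Q\tilde U,\ \tilde Q\tilde D,\ \tilde L\tilde E$ | singlet | $t_{ij}f_3$ | $0$ | $\frac43,\ \frac23,\ 2$ |
| $\Phi$ | $\tilde H\tilde W$ | wino | $\kappa f_4$ | $2$ | $0$ |
| $\Phi$ | $\tilde H\tilde W$ | higgsino | $\kappa f_4$ | $-\frac12$ | $\frac32$ |
| $\Phi$ | $\tilde H\tilde B$ | higgsino | $\kappa f_4$ | $\frac\tau2$ | $\frac\tau2$ |
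| $\mathrm e_L$ | $\tilde L\tilde W$ | wino | $\kappa f_2$ | $2$ | $0$ |
| $\mathrm e_L$ | $\tilde L\tilde W$ | slepton | $\kappa f_1$ | $-\frac12$ | $\frac32$ |
| $\mathrm e_L$ | $\tilde L\tilde B$ | slepton | $\kappa f_1$ | $\frac\tau2$ | $\frac\tau2$ |
| $\mathrm e_R$ | $\tilde E\tilde B$ | slepton | $\kappa f_1$ | – | $2\tau$ |

Table 2: Contributions to the relative vertex corrections $\phi$ and $\epsilon$.

### 4.3 Boxes

In the direct box the gauginos have momenta $q_1$ and $q_2=q_1-p_1-p_2$, and masses $M_i$ and $M_j$. The higgsino has momentum $\ell=q_1-k_2$, and the slepton has mass $m_{\tilde l}$. We assign them the Feynman parameters $x$, $y$, $z$ and $\xi=\bar w-z$. With $t=(p_1-k_2)^2\le0$, the denominator is
$$\Delta=xM_i^2+yM_j^2+z\mu^2+\xi m_{\tilde l}^2-xys-z(\xi t+wm_\Phi^2).$$

For $i=j$ the numerator is
$$\bar v\left[a\not q_2\not\ell\not q_1+bM_i^2\not\ell+M_i\mu\,(\eta_1\eta_2\not q_2+\eta_1^*\eta_2^*\not q_1)\right]P_Lu .$$
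We shift $q_1=L+y(p_1+p_2)+zk_2+\xi p_1$. Between the spinors, the Dirac equation gives
$$\not p_1\not p_2\not k_2=\not k_2\not p_1\not p_2=-\not p_1\not k_2\not p_2=s\not k_2 .$$
After symmetric integration over $L$,
$$\not q_{1,2}\to z\not k_2,\qquad\not\ell\to-(1-z)\not k_2,$$
$$\not q_2\not\ell\not q_1\to\left[\tfrac12(1+3z)L^2-xys(1+z)-z^2(\xi t+wm_\Phi^2)\right]\not k_2 .$$

Let $y_e^2$ and $y_\Phi^2$ be the products of the two electron couplings and of the two Higgs couplings. Since $\bar v\not k_2P_Lu=-V_L/2$, the diagram equals
$$\frac{y_e^2y_\Phi^2}{32\pi^2}\,(aI_1+bI_2-2\rho I_3)\,V_L,$$
where, with $dF=dx\,dy\,dz$,
$$I_1=\int dF\left[\frac{1+3z}{\Delta}+\frac{xys(1+z)+z^2(\xi t+wm_\Phi^2)}{\Delta^2}\right],$$
$$I_2=M_iM_j\int dF\,\frac{1-z}{\Delta^2},\qquad I_3=M_i\mu\int dF\,\frac z{\Delta^2}. \tag{9}$$

The crossed box follows from $k_1\leftrightarrow k_2$ and $a\leftrightarrow b$, which reverses the sign of $V_L$. For the charged wino only the crossed box exists, with $y_e^2=y_\Phi^2=g^2$.

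For neutral gauginos both boxes exist. Their terms linear in $\mu$ cancel in the angular average, leaving $(a-b)J^{ij}$ with
$$J^{ij}=I_1-\cos\varphi_{ij}\,I_2 .$$
Here $\varphi_{ij}$ is the relative phase of the two gaugino mass parameters. For $\mathrm e_L$, the product $y_e^2y_\Phi^2$ equals $g^4/4$, $-g^2g'^2/4$ and $g'^4/4$ for the pairs $ij=22$, $12$ or $21$, and $11$. For $\mathrm e_R$ it equals $g'^4$, and the opposite chirality reverses the sign. Hence
$$B_L=\kappa s\left\langle-2(bI_1+aI_2-2\rho I_3)^{22}+\tfrac12(a-b)(J^{22}-2\tau J^{12}+\tau^2J^{11})\right\rangle,$$
$$B_R=-2\tau^2\kappa s\,(a-b)\langle J^{11}\rangle . \tag{10}$$

Unitarity provides a check of the relative signs and normalizations. Set $M_2=1$ and let $s=4(1-\eta)$ approach the wino threshold. The terms proportional to $\sqrt\eta$ in $\delta c_L$ come from the self-energy, the two wino vertices and the charged box. They sum to
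$$2\pi\kappa\sqrt\eta\left(1-\frac2{1+m_{\tilde l}^2}\right)\left(1-\frac2{1+\mu^2-m_\Phi^2}\right).$$
This factorizes, as it must, into the threshold amplitudes for $\mathrm{e^+e^-}\to\tilde W^+\tilde W^-$ and $\tilde W^+\tilde W^-\to\Phi^0\Phi^{0*}$.

## 5. Bounds Independent of the SUSY Parameters

In this section the beam energy is the unit of mass. Thus $s=4$, $m_\Phi\le1$, and every squared superpartner mass is at least $1/r$.

### 5.1 Sfermion loops

By Eq. (4) and Table 2, the trilinear couplings contribute terms $t_{ij}f_3$ with the weights
$$\omega_W-\tfrac13\omega_B,\quad\omega_W+\tfrac13\omega_B,\quad\omega_W-\omega_B,\quad\tfrac43\omega_B,\quad\tfrac23\omega_B,\quad2\omega_B .$$
There is no interference between different entries $T_{ij}$, because the gauge couplings are diagonal in the mass basis. All weights are non-negative exactly when $0\le\omega_B\le\omega_W$. Since $\omega_W-\omega_B=1-5\tau^2$, this condition reads
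$$\frac15\le\tan^2\theta_W\le\frac1{\sqrt5}. \tag{11}$$
The measured value lies in this interval. **The trilinear contribution is therefore non-negative for all soft terms.**

Condition (11) is also necessary. Fix a mass $m$ and let $M\to\infty$. In Eq. (7), $M^4f_3(M,m)$ stays bounded, because $D\ge\Delta\ge w(M^2-2)$. On the other hand $M^4f_3(m,M)$ diverges, because its integrand tends to $xys/\bar w$.

The diagram with the gauge boson on the lighter sfermion can therefore be made dominant. For $\tau<1/5$ we choose a light singlet, and for $\tau>1/\sqrt5$ a light $\tilde L$ of the second or third generation. Its weight is negative, and $\delta\to-\infty$ as $|T_{ij}|\to\infty$.

The same argument applies to polarized beams. If $\mathrm e_R^-\mathrm e_L^+$ and $\mathrm e_L^-\mathrm e_R^+$ collisions occur in the ratio $\varpi$, then $\omega_B=4\varpi\tau^2-\tau(1-\tau)$. Positivity holds exactly for
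$$\frac{1-\tau}{4\tau}\le\varpi\le\frac{1-\tau^2}{4\tau^2},$$
that is, from $\varpi\approx0.58$ to $\varpi\approx2.5$. For a fully polarized beam of either sign no lower bound exists. We return to $\varpi=1$.

The function $-\ln(1-X)$ is convex and vanishes at $X=0$. Hence $p_S$ and $p_F$ are at most $r$ times their threshold values:
$$p_S\le\tfrac29\,r,\qquad p_F\le\tfrac{32}9\,r,\qquad\Pi_W\le\tfrac{20}3\,\kappa r,\qquad\Pi_B\le4\tau\kappa r. \tag{12}$$
Loops of sfermions alone thus satisfy
$$\delta_{\tilde f}\ge-\frac{2\kappa}N\left(\frac43\,\omega_W+\frac{20}9\,\tau\omega_B\right)r\ \ge-0.0066\,r. \tag{13}$$
The first inequality is an equality for $T_{ij}=0$ and all sfermion masses equal to the beam energy.

### 5.2 Threshold integrals

The remaining estimates use
$$\gamma=|1-2\alpha|,\qquad\Delta_0=1-w^2+w^2\gamma^2,\qquad\Delta_1=\Delta_0-w\bar w=\bar w+w^2\gamma^2 .$$
The integrals $\Gamma_k(w)=\int_0^1d\gamma/\Delta_k$ are
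$$\Gamma_0=\frac{\arcsin w}{w\sqrt{1-w^2}},\qquad\Gamma_1=\frac{\arctan(w/\sqrt{\bar w})}{w\sqrt{\bar w}} .$$
The substitution $w=\sin\vartheta$ gives $\int_0^1 w^k\Gamma_0\,dw=2K,\ \pi^2/8,\ 1$ for $k=0,1,2$, where $K$ is Catalan's constant.

For $n_k=\int_0^1 w^k\Gamma_1\,dw$, an integration by parts gives, with $q=\bar w$,
$$n_1=\int_0^1\frac{(1+q)\,dq}{1-q+q^2}=\frac\pi{\sqrt3},\qquad
n_2=\int_0^1\frac{(1-q/3)(1+q)\,dq}{1-q+q^2}=\frac\pi{\sqrt3}-\frac13 .$$
The substitution $\sqrt{\bar w}=\tanh(\psi/2)$ gives
$$n_0=\int_0^\infty\arctan\frac2{\sinh\psi}\,d\psi=\mathrm{Ti}_2(2+\sqrt3)+\mathrm{Ti}_2(2-\sqrt3)=\frac43K+\frac\pi3\ln(2+\sqrt3)\approx2.6004 .$$
Here we used the known values $\mathrm{Ti}_2(2\pm\sqrt3)=\frac23K+(\frac16\pm\frac14)\pi\ln(2+\sqrt3)$ of the inverse tangent integral [14].

The moments $d_k=\int_0^1 w^k(\Gamma_1-\Gamma_0)\,dw$ are therefore
$$d_0\approx0.76847,\qquad d_1\approx0.58010,\qquad d_2\approx0.48047 .$$

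### 5.3 Gaugino vertices

For $1/5\le\tau\le1/3$, only two entries of Table 2 have negative weight in Eq. (4):

- the slepton–wino loop with the gauge boson on the slepton, with weight $-\frac12(1-\tau)(1+3\tau)$;
- the higgsino–wino loop with the gauge boson on the higgsino, with weight $-\frac12(1+5\tau)(1-3\tau)$.

For the first, $D\ge1/r$ and convexity give
$$f_1\le-r\int w\,dw\,d\gamma\,\ln\Delta_0=\left(\frac32-\frac{\pi^2}8\right)r<0.267\,r. \tag{14}$$

For the second we use $\ln(D/\Delta)\le xys/\Delta$ and $\Delta\ge\Delta_1/r$. In addition $\hat m^2\le wm_1^2+\bar wm_2^2\le\frac43D$, since $w\bar wm_\Phi^2\le\frac14$. With $xys=1-w+w^2-\Delta_1$ this gives
$$f_4\le\frac{10}3\,r\int dw\,d\gamma\,\frac{xys}{\Delta_1}=\frac{10}3\left(n_0-\frac43\right)r<4.23\,r. \tag{15}$$

### 5.4 Boxes

We show that, at every scattering angle, $0\le I_k\le r\bar I_k$ with
$$\bar I_1=1.024,\qquad\bar I_2=0.675,\qquad\bar I_3=0.311 . \tag{16}$$
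Positivity is evident for $I_2$ and $I_3$. For $I_1$ it follows from $z\xi|t|\le\Delta$.

For the upper bounds, note that $\Delta\ge\Delta_*/r$, where
$$\Delta_*=1-4xy-wz=\Delta_0-wz\ge\Delta_1\ge\bar w .$$
Moreover $dF=w\,dw\,d\gamma\,dz$ and
$$w\int_0^1d\gamma\int_0^{\bar w}\frac{dz}{\Delta_*^2}=\Gamma_1-\Gamma_0 . \tag{17}$$

**The integral $I_1$.** We drop the negative term containing $t$ and use $4xy(1+z)+z^2w=(1+z)(1-\Delta_*)-wz$. With $z\le\bar w$ in the last term,
$$\frac{I_1}r\le\int dF\left[\frac{2z}{\Delta_*}+\frac{1+z\bar w}{\Delta_*^2}\right]\le\frac16+d_0+(d_0-2d_1+d_2)<1.024 .$$

**The integral $I_2$.** Multiplying all squared masses by $r$ reduces the claim to $r=1$. We also set $t=0$ and $m_\Phi=1$, which increases $I_2$. Put $(x,y,z)=(X,Y,\zeta)/U$, with $U=1+X+Y$, $X,Y>0$ and $0<\zeta<1$. Then
$$I_2=M_iM_j\int dX\,dY\,d\zeta\ \frac{1-\zeta/U}{(U^2\Delta)^2},$$
$$U^2\Delta\ge(X+Y)(XM_i^2+YM_j^2)-4XY+X(M_i^2+1-\zeta)+Y(M_j^2+1-\zeta)+1 .$$

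The substitution $X=X'/M_i$, $Y=Y'/M_j$ removes the prefactor. For $M_{i,j}\ge1$ we have $(M_i+M_j)^2\ge4$ and $M_i+(1-\zeta)/M_i\ge2-\zeta$. Therefore
$$U^2\Delta\ge(X'-Y')^2+(X'+Y')(2-\zeta)+1,\qquad U\le1+X'+Y' .$$
The right-hand sides are the values for unit masses, so $I_2\le r\int dF\,(1-z)/\Delta_*^2$.

The factor $1-z$ decreases with $z$, while $1/\Delta_*^2$ increases. By Chebyshev's integral inequality, $1-z$ may be replaced by its mean $(1+w)/2$. Equation (17) then gives
$$I_2/r\le\tfrac12(d_0+d_1)<0.675 .$$

**The integral $I_3$.** For the wino box, $4xy\le w^2M_2^2$ and $wz\le wz\mu^2$. Hence
$$\Delta\ge\bar w(wM_2^2+z\mu^2)\ge2\bar w\sqrt{wz}\,M_2\mu .$$
We use this for one power of $\Delta$ and $\Delta\ge\Delta_1/r$ for the other. Integration over $z$ and the Cauchy–Schwarz inequality give
$$\frac{I_3}r\le\frac13\int_0^1\sqrt{w\bar w}\,\Gamma_1\,dw\le\frac13\sqrt{n_0(n_1-n_2)}=\sqrt{\frac{n_0}{27}}<0.311 .$$
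This proves Eq. (16).

We now insert these bounds in Eq. (10), using $|\rho|\le\sqrt{ab}$. The result is
$$-\frac{B_L}{4\kappa r}\le a\Lambda_a+b\Lambda_b+4\sqrt{ab}\,\bar I_3\le\Lambda,\qquad|B_R|\le8\tau^2\kappa r\,\bar I_1, \tag{18}$$
where
$$\Lambda_a=\tfrac52\bar I_2+\tau(\bar I_1+\bar I_2)+\tfrac12\tau^2\bar I_2,\qquad
\Lambda_b=\tfrac52\bar I_1+\tau\bar I_2+\tfrac12\tau^2\bar I_1,$$
$$\Lambda=\tfrac12(\Lambda_a+\Lambda_b)+\sqrt{\tfrac14(\Lambda_a-\Lambda_b)^2+4\bar I_3^2}.$$
The last expression is the largest eigenvalue of the quadratic form in $(\sqrt a,\sqrt b)$. For $\tau=0.30$ one finds $\Lambda<3.21$.

### 5.5 The complete bound

We drop all non-negative terms in Eq. (4) and use Eqs. (12), (14), (15) and (18). For $1/5\le\tau\le1/3$ and all parameters of Sec. 2,
$$\boxed{\ \delta\ \ge\ -\frac{g^2}{8\pi^2N}\,(C_0+C_e)\,\frac{s}{4\tilde m^2}\ } \tag{19}$$
with
$$C_0=\tfrac{20}3\,\omega_W+4\tau\omega_B+\tfrac{4.23}2(1+5\tau)(1-3\tau),$$
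$$C_e=4\omega_W\Lambda+16\tau^3\bar I_1+\tfrac{0.267}2(1-\tau)(1+3\tau).$$
For $\tau=0.30$ we have $C_0<5.38$ and $C_e<9.61$. With $g^2=0.425$ this proves Eq. (1).

The term $C_e$ comes entirely from diagrams with first-generation sleptons. If these sleptons are decoupled, the bound improves to
$$\delta\ge-0.035\,r. \tag{20}$$
In that case the bino mass may be arbitrary. The bino then enters only through the $\tilde H\tilde B$ vertex, whose weight is positive and whose denominator stays positive for every $M_1$.

The constants in Eqs. (1) and (20) are not optimal, since the positive gaugino vertices were discarded. They cannot be lowered below $0.021$. To see this, set $T_{ij}=0$, decouple the higgsinos and the first-generation sleptons, and place the wino and all other sfermions at the beam energy. Then
$$\delta=-\frac{2\kappa}N\left(\frac{43}9\,\omega_W+\frac{17}9\,\tau\omega_B\right)\approx-0.0217 .$$

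## 6. Discovery Potential of a Linear Collider

For $m_A<\sqrt s/2\le\tilde m$ the heavy Higgs bosons cannot decay into superpartners. Their final states are those of the 2HDM with the same effective couplings. Let $\sigma_{\min}$ be the sensitivity of the search.

Following [1], we call region (A) the set of masses where the signal exceeds $\sigma_{\min}$ for all SUSY parameters. Equations (1) and (3) enclose this region from both sides:

- A mass point belongs to (A) if $\sigma_{\rm 2HDM}-0.095\,r\,\sigma_0\ge\sigma_{\min}$.
- It does not belong to (A) if $\sigma_{\rm 2HDM}<\sigma_{\min}$, because the superpartners may all be decoupled.

Table 3 illustrates the width of the interval between these two limits. It uses $r=1$, the criterion of 300 produced events from [1], and Eq. (2) in place of $\sigma_{\rm 2HDM}$. Initial-state radiation and the other 2HDM corrections would shift both limits. The first row serves only for comparison with the reach of about 200 GeV found in [1].

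| $\sqrt s$ (TeV) | Luminosity | $\sigma_{\min}$ (fb) | Reach in $m_A$ without superpartners (GeV) | Guaranteed reach (GeV) |
|---|---|---|---|---|
| 0.5 | 30 fb⁻¹ | 10 | 202 | 198 |
| 1.5 | 2.5 ab⁻¹ | 0.12 | 720 | 718 |
| 3 | 5 ab⁻¹ | 0.06 | 1404 | 1397 |

Table 3: Largest possible loss of $\mathrm H^0\mathrm A^0$ reach through superpartner loops.

At the two higher energies, no choice of the parameters in Table 1 costs more than about 0.5% of the mass reach.

## 7. Distinction between MSSM and SM Higgs Bosons

For $m_A\ge\sqrt s/2$ only the light scalar is accessible in these channels. The derivation applies to $\mathrm{e^+e^-\to Z^0h^0}$ with $m_\Phi=0$.

To compare with the SM, the heavy doublet must be added to the loops. For $v\to0$ it has no cubic scalar couplings, so it enters only Eq. (5), with $\sum T_3^2=\sum Y^2=\frac12$. Define $m_*=\min(\tilde m,m_A)$. The additional loss is at most
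$$\frac{2\kappa}{9N}(\omega_W+\tau\omega_B)\frac s{4m_*^2}<0.0006\,\frac s{4m_*^2}.$$
Consequently,
$$\frac{\sigma_{\rm MSSM}-\sigma_{\rm SM}}{\sigma_0}\ge-0.096\,\frac s{4m_*^2}. \tag{21}$$

The two signs of a deviation thus carry different information. An excess can be caused by large trilinear couplings, whose contribution has no upper bound at 1-loop order. A deficit cannot be caused by them.

A deficit of relative size $d$ requires a superpartner or a heavy Higgs boson with mass below
$$\frac{\sqrt s}2\,\max\!\left(1,\sqrt{0.096/d}\right).$$
For example, a deficit of 1% implies a new particle below 3.1 times the beam energy, whatever the mixings and phases.

## 8. Conclusions

The complete 1-loop superpartner correction to $\mathrm H^0\mathrm A^0$ and high-energy $\mathrm Z^0\mathrm h^0$ production has been bounded analytically, at leading power in $v$ and below the superpartner thresholds. The only terms that can grow without limit are those from the trilinear couplings. For unpolarized beams they are non-negative, because the weak mixing angle lies in the interval (11). The remaining terms reduce the rate by less than 9.5% of the Born value, and by less than 3.5% if the first-generation sleptons are decoupled.

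Within these conditions, the parameter-independent discovery region sought in [1] follows without a scan, for general masses, phases and squark flavor mixing. The optimal constant lies between 2.1% and 9.5%. Its value remains open, as does the case of a bino below the beam energy together with selectrons that are not decoupled.
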